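# Rational approximation of subspaces lying on a manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d+e=n$. Schmidt proved in 1967 that every irrational $d$-dimensional subspace of $\mathbb R^n$ is approximated by rational $e$-dimensional subspaces, in the first angle, with exponent at least $\max(d,e)+1$. We obtain the exponent $n$ at almost every point of every nondegenerate analytic manifold of subspaces of dimension at least two. We show that $n$ is the exact value on all such manifolds when $n=4$, and in every dimension under a condition on the tangent spaces.

## 1. Introduction

This paper belongs to metric Diophantine approximation. Section 1.1 recalls the classical theory on manifolds, and Section 1.2 poses the corresponding problem for subspaces. Earlier work is described in Section 1.3 and the main results in Section 1.4. Section 1.5 gives the values in small dimension and a conjecture.

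### 1.1 Classical Diophantine approximation on manifolds

By Dirichlet's theorem, every real linear form $L$ in $n$ variables satisfies $|L(q)|\ll|q|^{1-n}$ for infinitely many $q\in\mathbb Z^n$. Mahler asked whether this exponent is optimal for almost every form with coefficients $1,x,\dots,x^{n-1}$. Sprindžuk proved that it is, and conjectured the same for every nondegenerate analytic family of forms [Sp]. Kleinbock and Margulis [KM] proved that conjecture. Baker and Schmidt [BS] began the study of the dimension of the better approximable points.

In this theory the existence of approximations is automatic. For subspaces it is the main difficulty.

### 1.2 Diophantine approximation of subspaces of $\mathbb R^n$

Throughout, $d,e\ge2$, $n=d+e$ and $P=de$. We write $\mathrm{Gr}_d$ for the Grassmannian of $d$-dimensional subspaces of $\mathbb R^n$, and $\mathfrak R_n(e)$ for the set of rational subspaces of dimension $e$. The *height* $H(B)$ of $B\in\mathfrak R_n(e)$ is the norm of a primitive integral Plücker vector of $B$. The sine of the *first angle* between $A\in\mathrm{Gr}_d$ and $B$ is
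$$\psi_1(A,B)=\min\{\operatorname{dist}(u,A):u\in B,\ |u|=1\}.$$

Let $\mu(A)$ be the supremum of the $\beta$ such that
$$0<\psi_1(A,B)\le H(B)^{-\beta}$$
for infinitely many $B\in\mathfrak R_n(e)$. Call $A$ *irrational* if $A\cap B=\{0\}$ for all $B\in\mathfrak R_n(e)$. In that case $\mu(A)$ is the exponent $\mu_n(A|e)_1$ of [Jo].

**Problem 1.1** (Schmidt). Determine the infimum $\mathring\mu_n(d|e)_1$ of $\mu(A)$ over irrational $A$.

**Problem 1.2** (the Mahler–Sprindžuk problem for subspaces). Determine $\mu(A)$ for almost every $A$ on a given manifold $M\subset\mathrm{Gr}_d$.

Here a *manifold* is a connected real analytic submanifold of positive dimension. If $\mathbf a$ is a Plücker vector of $A$, put $L_A(\mathbf b)=\mathbf a\wedge\mathbf b$. This is a linear form on $\Lambda^e\mathbb R^n$, defined up to a scalar. It vanishes at a Plücker vector of $B$ exactly when $A\cap B\ne\{0\}$.

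Let $U_M$ be the span of the forms $L_A$ for $A\in M$. By analyticity, every nonempty open subset of $M$ has the same span.

**Definition 1.3.** The manifold $M$ is

- *nondegenerate* if $U_M$ contains all linear forms;
- *separating* if the ratios of elements of $U_M$, viewed as rational functions on $\mathrm{Gr}_e$, generate a field of transcendence degree $P$;
- *transitive* if for every $A\in M$ and every nonzero $a\in A$, the tangent space $T_AM\subset\operatorname{Hom}(A,\mathbb R^n/A)$ satisfies $\{\tau(a):\tau\in T_AM\}=\mathbb R^n/A$.

Nondegeneracy is Sprindžuk's condition in the Plücker embedding. It implies that $M$ is separating.

### 1.3 Known results

Schmidt [Sc1, Theorem 13] proved that $\mu(A)\ge\max(d,e)+1$ for every irrational $A$. There are $\asymp Q^n$ rational subspaces of height at most $Q$ [Sc2], which suggests the value $n$ for typical $A$. Moshchevitin [Mo] proved that $\mu(A)\le4$ for almost every plane in $\mathbb R^4$, and stated the corresponding bound $\mu(A)\le n$ for $d=e$.

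Joseph [Jo, Chapter 3] proved that $\mathring\mu_4(2|2)_1=3$ and $\mathring\mu_5(3|2)_1\le6$. His planes in $\mathbb R^4$ form a curve $M$ with $\dim U_M=3$, and $\mu=3$ almost everywhere on it. So the exponent $n$ is not valid for all subspaces, nor almost everywhere on all manifolds. Guillot [Gu] constructs subspaces with prescribed large exponents.

For the *last* angle, de Saxcé obtained the optimal Dirichlet theorem and the theory on manifolds [Sa1, Sa2]. His method turns good approximations into short vectors of a lattice. For the first angle the target is a neighbourhood of a curved hypersurface, and this dictionary does not apply directly.

### 1.4 Plan and main results

Section 2 collects tools. Section 3 proves a covering theorem for plane curves. In Section 4 we deduce the main result.

**Theorem 1.4.** *Let $M\subset\mathrm{Gr}_d$ be a separating manifold, for instance a nondegenerate one, of dimension $m\ge2$. For almost every $A\in M$, every $\varepsilon>0$ and all sufficiently large $Q$, there is $B\in\mathfrak R_n(e)$ with*
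$$H(B)\le Q,\qquad 0<\psi_1(A,B)\le Q^{-n+\varepsilon}.$$
*In particular $\mu\ge n$ almost everywhere on $M$. Moreover, for every real $\beta\ge n$,*
$$\dim_H\{A\in M:\mu(A)\ge\beta\}\ \ge\ m-1+\frac n\beta.\tag{1.1}$$

Thus two parameters out of $de$ suffice for a uniform Dirichlet theorem with exponent $n$. An example with $d=2$ is the analogue of Mahler's curve: the planes spanned by $(1,x,\dots,x^{n-1})$ and $(1,y,\dots,y^{n-1})$, with $x<y$.

Section 5 shows that the exponent is exact in two cases.

**Theorem 1.5.** *If $M$ is separating and transitive, then $\mu=n$ almost everywhere on $M$, and equality holds in (1.1).*

The rank-one tensors form a projective variety of dimension $n-2$, so a generic tangent space of dimension $n-1$ satisfies the transitivity condition. The theorem also applies to a classical degenerate family.

**Corollary 1.6.** *Almost every Lagrangian subspace $A$ of $\mathbb R^{2d}$, for the standard symplectic form, has $\mu(A)=2d$.*

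**Theorem 1.7.** *Let $M$ be a nondegenerate manifold of planes in $\mathbb R^4$. Then $\mu\le4$ almost everywhere on $M$. If $\dim M\ge2$, then $\mu=4$ almost everywhere on $M$.*

### 1.5 Small dimensions, and a conjecture

| $n$ | $(d,e)$ | Schmidt's lower bound, every irrational $A$ | Theorem 1.4, almost every $A\in M$ |
|---|---|---|---|
| 4 | (2,2) | 3 | **4** |
| 5 | (2,3), (3,2) | 4 | **5** |
| 6 | (2,4), (4,2) | 5 | **6** |
| 6 | (3,3) | 4 | **6** |
| $2d$ | $(d,d)$ | $d+1$ | $\mathbf{2d}$ |

We do not solve Problem 1.1. For Problem 1.2 we expect the following.

**Conjecture 1.8.** *On every nondegenerate manifold, $\mu=n$ almost everywhere.*

Two parts of it remain open: the lower bound on curves, and the upper bound for $n\ge5$ without transitivity.

## 2. Some tools

### 2.1 The hypersurfaces $S(A)$

Let $G$ be the Grassmannian of $e$-dimensional subspaces of $\mathbb C^n$. For a real or complex subspace $A$ of dimension $d$, let $S(A)\subset G$ be the zero set of $L_A$. Call $A$ and $A'$ *adjacent* if $\dim(A\cap A')\ge d-1$.

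**Lemma 2.1.**

1. *The divisor of $L_A$ is reduced and irreducible. Every linear form vanishing on $S(A)$ is a multiple of $L_A$. If $A$ is real, the real points of $S(A)$ are Zariski dense.*
2. *If $A$ and $A'$ are not adjacent, then $S(A)\cap S(A')$ is irreducible of dimension $P-2$.*

*Proof.* Represent points of $G$ by $n\times e$ matrices of rank $e$. In a suitable basis, $L_A$ is the minor on a set $I$ of $e$ rows. The determinant is an irreducible polynomial, and its real zeros are Zariski dense in its complex zeros. If $L'$ vanishes on $S(A)$, then $L'/L_A$ is regular on $G$, hence constant. This proves (1).

For (2), choose the basis so that $L_{A'}$ is also a minor, on rows $I'$. Then $s=|I\setminus I'|\ge2$. Every component of the common zero set of the two minors has codimension $2$.

The locus where the $e-s$ common rows are dependent is empty or has codimension $s+1\ge3$, so it contains no component. Off this locus, the zero set is a locally trivial fibration over the irreducible space of independent common rows. The fibre is the product of an affine space and two copies of the variety of singular $s\times s$ matrices. Hence the zero set is irreducible. ∎

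### 2.2 Fibering a manifold by curves

The next lemma is a form of the fibering argument in [Sp].

**Lemma 2.2.** *Almost every point of a manifold $M$ has an analytic chart $(x,w)\in\mathbb R\times\mathbb R^{m-1}$ in which every curve $w=\mathrm{const}$ spans $U_M$.*

*Proof.* Take a connected chart with coordinate $t$, centred at $0$. The coordinates of $L(t)=L_{A(t)}$ in a basis of $U_M$ are linearly independent power series. Their truncations below some degree $D\ge2$ are already independent.

Put $\gamma_i(x)=x^{D^m+D^{i-1}}$ for $1\le i\le m$. The substitution $t=\gamma(x)$ sends the monomials of degree less than $D$ to distinct powers of $x$ with exponent less than $D^{m+1}$. It sends all other monomials to powers with exponent at least $D^{m+1}$. So the coordinates of $L\circ\gamma$ are independent, and their Wronskian is nonzero at some small $x_0>0$.

Let $W(t)$ be the Wronskian at $x=0$ of $x\mapsto L(t+\gamma(x_0+x)-\gamma(x_0))$. It is analytic and not identically zero. If $W(t_0)\ne0$, take the chart
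$$(x,w)\mapsto t_0+w+\gamma(x_0+x)-\gamma(x_0),$$
with $x$ small and $w$ small in a hyperplane transverse to $\gamma'(x_0)$. ∎

### 2.3 Four known theorems

The first is the main analytic input. We write $f^\gamma$ for the $\gamma$-neighbourhood of the graph of $f$.

**Theorem 2.3** (Zahl [Za, Theorem 1.11]). *Let $k\ge1$ and let $I$ be a compact interval. Let $\mathcal F\subset C^\infty(I)$ be bounded in every $C^i$ norm. Suppose that for some $c>0$ and all $f,g\in\mathcal F$,*
$$\inf_{x\in I}\sum_{i=0}^k|f^{(i)}(x)-g^{(i)}(x)|\ge c\,\|f-g\|_{C^k}.$$
*Let $\eta>0$ and let $\gamma>0$ be sufficiently small. If $\mathcal G\subset\mathcal F$ has at most $r/\gamma$ elements in every $C^k$ ball of radius $r\ge\gamma$, then*
$$\Big\|\sum_{f\in\mathcal G}\mathbf 1_{f^\gamma}\Big\|_{(k+1)/k}\le\gamma^{-\eta}(\gamma\,\#\mathcal G)^{k/(k+1)}.$$

**Theorem 2.4** (mass transference [BV]). *Let $r_i\to0$, and suppose that almost every point of an interval $J$ lies in infinitely many of the intervals $[y_i-r_i,y_i+r_i]$. For $\tau\ge1$, the points of $J$ lying in infinitely many of the intervals $[y_i-r_i^\tau,y_i+r_i^\tau]$ form a set of Hausdorff dimension at least $1/\tau$.*

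The last two are used only for Theorem 1.7.

**Theorem 2.5** (a case of Bernik–Kleinbock–Margulis [BKM, Theorem 1.4]). *Let $1,f_1,\dots,f_5$ be linearly independent analytic functions on an interval, and put $g_{\mathbf b}=b_0+\sum b_if_i$. Every point has a neighbourhood $J$ and an exponent $\alpha>0$ with the following property. If $0<u\le1$, $v,T>0$ and $uvT^4\le1$, then*
$$\big|\{x\in J:\ \exists\,\mathbf b\in\mathbb Z^6\setminus\{0\},\ |g_{\mathbf b}(x)|<u,\ |g'_{\mathbf b}(x)|<v,\ |\mathbf b|<T\}\big|\ll\max(u,uvT^4)^\alpha .$$

**Theorem 2.6** (a case of Heath-Brown [HB, Theorem 2]). *A nondegenerate integral quadratic form in six variables has $O_\eta(T^{4+\eta})$ primitive zeros in $[-T,T]^6$, for every $\eta>0$. The constant does not depend on the form.*

## 3. Covering the plane by curves

### 3.1 The result

Let $K=[0,1]^P$, let $I$ be a compact interval, and let $(b,x)\mapsto f_b(x)$ be smooth near $K\times I$. Assume the following on $K\times I$, for some $k\ge1$.

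- **(C1)** $\sum_{i=0}^k|f_b^{(i)}(x)-f_{b'}^{(i)}(x)|\gg|b-b'|$.
- **(C2)** The map $b\mapsto(f_b(x),f_b'(x))$ has rank $2$.

**Proposition 3.1.** *Let $(b_0,x_0)$ be an interior point of $K\times I$. Then $(x_0,f_{b_0}(x_0))$ has an open neighbourhood $O$ with the following property. Fix $0<\kappa<1$ and $C_0\ge1$, and let $\delta$ be sufficiently small. Let $\mathcal X\subset[0,1)^P$ be a $\delta$-separated set such that*
$$\#\mathcal X\ge\frac1{\delta\log^2(1/\delta)},\qquad\#(\mathcal X\cap B_u)\le\frac{C_0u}\delta\ \text{ for every ball $B_u$ of radius }u\ge\delta.\tag{3.1}$$
*Put $q=\lceil\delta^{-\kappa}\rceil$ and*
$$\mathcal B=\{(Y+a)/q:\ Y\in\mathcal X,\ a\in\{0,\dots,q-1\}^P\}.$$
*Then*
$$\big|\{(x,y)\in O:\ |y-f_b(x)|>\delta\text{ for all }b\in\mathcal B\}\big|\le\delta^{\kappa/(5k+5)}.$$

Theorem 2.3 alone shows only that the curves cover a set of measure at least $\delta^\eta$. We need them to cover almost everything, and the $q^P$ copies of $\mathcal X$ provide the cancellation for this. The proof separates low and high frequencies, as in Wolff [Wo] and Guth–Solomon–Wang [GSW]. Related positive-measure theorems for unions of curves are in [Wo] and [GHORT].

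Choose $O$ bounded and so small that two conditions hold. First, its projection to the $x$-axis is relatively compact in the interior of $I$. Second, every $(x,y)\in O$ satisfies $y=f_b(x)$ for some $b$ in a fixed compact subset of the interior of $K$. This is possible by (C2).

Fix three nonnegative smooth functions:

- $\chi\le1$, supported in the interior of $I$ and equal to $1$ on the projection of $O$;
- $\phi$, supported in $[-1,1]$, of integral $1$, and at least $1/4$ on $[-1/2,1/2]$;
- $\omega$, supported in $[-1,1]$, with $\sum_{i\in\mathbb Z}\omega(t-i)=1$.

Write $\phi_r(t)=r^{-1}\phi(t/r)$ and $\Delta_r=\phi_r-\phi_{2r}$. Convolutions are in the variable $y$.

Divide $[0,1)^P$ into $q^P$ half-open cubes $\theta$ of side $1/q$. Let $\nu$ be the uniform probability measure on $\mathcal B$, so that $\nu(\theta)=|\theta|$. By (C1), $\|f_b-f_{b'}\|_{C^k}\asymp|b-b'|$. By (3.1) and the separation of $\mathcal X$, there is a constant $C_1\ge2$ such that a $C^k$ ball of radius $r$ contains at most $\max(1,C_1rq/\delta)$ functions $f_b$ with $b\in\mathcal B\cap\theta$. Put
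$$\gamma=\frac{\delta}{C_1q},\qquad\rho=q^{-1/2},\qquad p=\frac{k+1}k.$$

The density of the curves is
$$F(x,y)=\chi(x)\int\phi_\gamma(y-f_b(x))\,d\nu(b).$$
We decompose it by slope as $F=\sum_{s\in\rho\mathbb Z}F_s$, where
$$F_s(x,y)=\chi(x)\int\omega\Big(\frac{f_b'(x)-s}{\rho}\Big)\phi_\gamma(y-f_b(x))\,d\nu(b).$$

The proposition follows from three lemmas, in which $\eta>0$ is arbitrary.

**Lemma 3.2.** *There is $r_0\asymp1/q$, with $r_0/\gamma$ a power of $2$, such that $\phi_{r_0}*F\gg1$ on $O$.*

**Lemma 3.3.** *We have $\sum_s\|F_s\|_p^p\ll\delta^{-\eta}\rho^{p-1}$.*

**Lemma 3.4.** *For $\gamma\le r\le r_0$ we have $\|\Delta_r*F\|_{L^1(O)}\ll\delta^{-\eta}\rho^{1/(2k+2)}$.*

Indeed, $2\gamma\le\delta$, so $\phi_\gamma*F$ vanishes on the exceptional set. We also have
$$\phi_\gamma*F-\phi_{r_0}*F=\sum_{r=2^i\gamma<r_0}\Delta_r*F .$$
By Lemmas 3.2 and 3.4 and Markov's inequality, the exceptional set has measure $\ll\delta^{\kappa/(4k+4)-\eta}\log(1/\delta)$. Taking $\eta$ small gives Proposition 3.1.

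### 3.2 The proofs

*Proof of Lemma 3.2.* Let $(x,y)\in O$. By (C2) and the choice of $O$, the set $\{b\in K:|f_b(x)-y|\le1/q\}$ has measure $\gg1/q$. On every cube $\theta$ meeting this set we have $|f_b(x)-y|\le C/q$, for a constant $C\ge1$. Therefore
$$\nu\{b:|f_b(x)-y|\le C/q\}\gg1/q.$$
Take $r_0=2^i\gamma$ in $[4C/q,8C/q)$. Since $\gamma\le r_0/4$, we have $\phi_{r_0}*\phi_\gamma\ge1/(4r_0)$ on $[-r_0/4,r_0/4]$. The lemma follows. ∎

*Proof of Lemma 3.3.* Let $F^\theta$ and $F_s^\theta$ be obtained by restricting the integrals to $b\in\theta$. Then
$$F^\theta\ll\frac{q^{-P}}{\gamma\,\#\mathcal X}\sum_{b\in\mathcal B\cap\theta}\mathbf 1_{f_b^\gamma}.$$
By the choice of $\gamma$, Theorem 2.3 applies to this sum. We have $\gamma\ge\delta^2$ and $\gamma\,\#\mathcal X\gg q^{-1}\log^{-2}(1/\delta)$. Hence
$$\|F^\theta\|_p^p\ll\delta^{-\eta/2}q^{-Pp}(\gamma\,\#\mathcal X)^{1-p}\ll\delta^{-\eta}q^{-Pp+p-1}.\tag{3.2}$$

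Fix $x,y,s$. If $F_s^\theta(x,y)\ne0$, the whole cube $\theta$ lies in the set where $|f_b(x)-y|\ll1/q$ and $|f'_b(x)-s|\ll\rho$. By (C2), this set has measure $\ll\rho/q$. So there are $\ll q^{P-1}\rho$ such cubes. Hölder's inequality and the identity $\sum_sF_s^\theta=F^\theta$ give
$$\sum_sF_s^p\ll(q^{P-1}\rho)^{p-1}\sum_\theta\sum_s(F_s^\theta)^p\le(q^{P-1}\rho)^{p-1}\sum_\theta(F^\theta)^p.$$
Integrate, and apply (3.2) to each of the $q^P$ cubes. The powers of $q$ cancel. ∎

*Proof of Lemma 3.4.* Put $\lambda=r\rho^{-1/2}$, and define an average along the direction of slope $s$:
$$T_sg(x,y)=\int g(x-\lambda t,\,y-s\lambda t)\,\phi(t)\,dt .$$

We first show that $T_s$ barely changes $g_s=\Delta_r*F_s$. The function $g_s$ is given by the formula for $F_s$ with $\phi_\gamma$ replaced by $W=\Delta_r*\phi_\gamma$. Here $\|W\|_1\le2$ and $\|W'\|_1\ll1/r$.

Apply $\partial_x+s\partial_y$ to $g_s$. Differentiating the cutoffs costs $O(1/\rho)$. Differentiating $W$ produces $(s-f_b'(x))W'$, and $|s-f_b'(x)|\le\rho$ on the support. At most three values of $s$ contribute for each $(b,x)$. Since $r\ll\rho^2$,
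$$\sum_s\|g_s-T_sg_s\|_1\le\lambda\sum_s\|(\partial_x+s\partial_y)g_s\|_1\ll\lambda\Big(\frac1\rho+\frac\rho r\Big)\ll\rho^{1/2}.\tag{3.3}$$

Next consider the operator $\mathcal T:(h_s)\mapsto\sum_sT_s(\Delta_r*h_s)$, from functions on $\mathbb R^2\times\rho\mathbb Z$ to functions on $\mathbb R^2$. Its $L^1$ norm is at most $2$.

For the $L^2$ norm we use the rapid decay of $\widehat\phi$ and the bound $|\widehat{\Delta_r}(\zeta)|^2\ll\min(1,r|\zeta|)$. For $\zeta\ne0$ they give
$$\sum_{s\in\rho\mathbb Z}\big|\widehat\phi(\lambda(\xi+s\zeta))\,\widehat{\Delta_r}(\zeta)\big|^2\ll\Big(1+\frac1{\lambda\rho|\zeta|}\Big)\min(1,r|\zeta|)\ll\rho^{-1/2}.$$
By Plancherel and Cauchy–Schwarz, the $L^2$ norm of $\mathcal T$ is $\ll\rho^{-1/4}$. By Riesz–Thorin, its $L^p$ norm is $\ll\rho^{-1/(2k+2)}$. Lemma 3.3 now yields
$$\Big\|\sum_sT_sg_s\Big\|_p\ll\rho^{-1/(2k+2)}\cdot\delta^{-\eta}\rho^{1/(k+1)}.$$
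As $O$ is bounded, this and (3.3) prove the lemma. ∎

## 4. Dirichlet's theorem on a surface

### 4.1 The results

Let $(x,y)\mapsto A(x,y)$ be an analytic embedding of an open rectangle $\Omega$ into $\mathrm{Gr}_d$, with separating image. Choose $L(x,y)=L_{A(x,y)}$ analytically, and let $U$ be the span of these forms.

**Proposition 4.1.** *For almost every $(x,y)\in\Omega$, every $\varepsilon>0$ and all large $Q$, there is $B\in\mathfrak R_n(e)$ with $H(B)\le Q$ and with Plücker vector $\mathbf b$ such that $L(x,\cdot)(\mathbf b)$ has a simple zero $y'$ satisfying $|y-y'|\le Q^{-n+\varepsilon}$.*

Each $B$ cuts out a curve on the surface, and we shall apply Proposition 3.1 to these curves. For a real $d\times e$ matrix $X$, put $B_X=\{(u,Xu):u\in\mathbb R^e\}$. Up to signs, the coordinates of its Plücker vector $\mathbf b_X$ are the minors of $X$ of all sizes, including the empty minor $1$.

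The first lemma provides the rational points.

**Lemma 4.2.** *Let $\mathcal X_R$ be the set of $d\times e$ matrices $Z/\ell$, where $\ell\in(R,2R]$ is prime, $Z$ has entries in $\{1,\dots,\ell-1\}$, and $Z$ has rank one modulo $\ell$.*

1. *For large $R$ and $\delta=R^{-n}$, the set $\mathcal X_R$ is $\delta$-separated and satisfies (3.1), with $C_0$ depending only on $n$.*
2. *Fix a rational matrix $X_1$ and an integer $q_0\ge1$. Let $Y\in\mathcal X_R$, $a\in\{0,\dots,q-1\}^P$ and $X=X_1+(Y+a)/(q_0q)$. Then $H(B_X)\ll Rq^e$.*

The second lemma shows that a subspace is locally determined by a finite jet of its curve. This is where the separating hypothesis is used.

**Lemma 4.3.** *For almost every $(x_0,y_0)\in\Omega$ there are a matrix $X_0$ and an analytic function $f_X(x)$, defined near $(X_0,x_0)$, with $f_{X_0}(x_0)=y_0$ and the following properties. The number $f_X(x)$ is a simple zero of $L(x,\cdot)(\mathbf b_X)$. Conditions (C1) and (C2) hold near $(X_0,x_0)$, for some $k$, with $X$ as the parameter.*

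### 4.2 The proofs

*Proof of Lemma 4.2.* For a given $\ell$, the matrix $Z$ is determined by the $n-1$ entries of its first row and first column, and these are arbitrary nonzero residues. Different primes give different matrices. So $\#\mathcal X_R\asymp R^n/\log R$.

Two distinct elements differ in some entry by at least $1/(4R^2)$. A ball of radius $u<1/(8R^2)$ therefore contains at most one of them. For $1/(8R^2)\le u\le1$, it contains
$$\ll R(uR+1)^{n-1}\ll u^{n-1}R^n+R\ll uR^n$$
of them. This proves (1).

For (2), choose an integer $q_1\ge1$ with $q_1X_1$ integral, and put $q'=q_0q_1q$. Then $q'X=Z'/\ell$, where $Z'$ is integral and has rank at most one modulo $\ell$. The $i\times i$ minors of $Z'$ are divisible by $\ell^{i-1}$. So $\ell q'^e\mathbf b_X$ is integral. Since $X$ is bounded, this vector has norm $\ll Rq^e$. ∎

*Proof of Lemma 4.3.*

**Choice of the point.** The rational map defined by $U$ is an immersion on a dense Zariski open subset of $G$. The complement of this subset contains only finitely many hypersurfaces. Distinct subspaces $A$ have distinct hypersurfaces $S(A)$. So for all but finitely many $t_0\in\Omega$:

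**(a)** $S=S(A(t_0))$ meets the chart $\{B_X\}$, and the ratios of elements of $U$ generate a field of transcendence degree $P-1$ on $S$.

The subspaces $A(t)$ cannot be pairwise adjacent. If they were, every Plücker quadric would vanish on the line joining any two of them, hence on their whole span. That span has projective dimension at least $P$. But $\mathrm{Gr}_d$ is irreducible of dimension $P$ and is not a linear space. By analyticity and Fubini's theorem, almost every $t_0$ therefore also satisfies:

**(b)** $A(t)$ is adjacent to $A(t_0)$ only for $t$ in a proper analytic subset.

Fix such a $t_0$ and translate it to $0$. Extend $L$ and $A$ holomorphically to a polydisc in $\mathbb C^2$.

**The Taylor coefficients.** The forms $L,\partial_xL,\partial_yL$ at $0$ are linearly independent. By Lemma 2.1(1), the open set $S^0\subset S$ where $\partial_yL(0)\ne0$ is nonempty. For $B\in S^0$, the equation $L(x,y)(\mathbf b)=0$ has the local solution
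$$y=f_B(x)=\sum_{i\ge1}c_i(B)x^i.$$
The $c_i$ are regular functions on $S^0$, defined over $\mathbb R$. By Lemma 2.1(1) again, $c_1=-\partial_xL(0)/\partial_yL(0)$ is not constant.

Let $r\ge1$ be the transcendence degree of the field generated by all the $c_i$. Choose $k$ such that $c=(c_1,\dots,c_k)$ has generic rank $r$. Let $Y$ be the closure of $c(S^0)$ in $\mathbb P^k$. We claim that
$$r=P-1.\tag{4.1}$$

**Many divisors fail to dominate $Y$.** Choose a small open set $V$, in the complex topology, in the smooth locus of $S^0$. We require that $c$ has rank $r$ on $V$, that $dc_1$ is bounded away from $0$ there, and that the series $f_B(x)$ converges uniformly for small $x$.

On $V$, every $dc_i$ vanishes on $\ker dc$. So the differential of $B\mapsto f_B(x)$ also vanishes on $\ker dc$. This differential equals $x\,dc_1+O(x^2)$, so it is nonzero for small $x\ne0$. The points $(x,f_B(x))$, for $B\in V$ and small $x\neq0$, therefore form an open set $\mathcal O\subset\mathbb C^2$.

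Let $t=(x,y)\in\mathcal O$ be such that $A(t)$ is not adjacent to $A(0)$. By Lemma 2.1(2), $D_t=S\cap S(A(t))$ is irreducible of dimension $P-2$. It contains the nonempty smooth hypersurface $\{B\in V:f_B(x)=y\}$ of $V$, which is thus Zariski dense in $D_t$. The tangent spaces of this hypersurface contain $\ker dc$, so $c$ has rank $r-1$ on it. Hence $D_t$ does not dominate $Y$.

**Proof of (4.1).** Choose a smooth projective variety $\widetilde S$, with a birational morphism to $S$, on which $c$ extends to a morphism $\widetilde S\to Y$. Identify a dense open subset $S^1\subset S^0$ with its preimage in $\widetilde S$. Let $E_1,\dots,E_h$ be the prime divisors of $\widetilde S$ lying outside $S^1$.

For each $i$, the elements of $U\otimes\mathbb C$ whose order along $E_i$ exceeds the minimal order form a proper subspace. So there is a nonempty open set $\mathcal O'\subset\mathcal O$ on which $L(t)$ has minimal order along every $E_i$. By (b) we may also assume that $A(t)$ is not adjacent to $A(0)$ for $t\in\mathcal O'$.

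For $t,t'\in\mathcal O'$, the divisor of $L(t)/L(t')$ on $\widetilde S$ is supported on the closures of $D_t\cap S^1$ and $D_{t'}\cap S^1$. Neither dominates $Y$. Thus $L(t)/L(t')$ is regular on the generic fibre of $\widetilde S\to Y$. That fibre is projective, so this function is algebraic over $\mathbb C(Y)$. The forms $L(t)$ with $t\in\mathcal O'$ span $U\otimes\mathbb C$. By (a), $\dim Y\ge P-1$, which proves (4.1).

**Conclusion.** By Lemma 2.1(1) there is a real point $B_{X_0}\in S^0$ at which $X\mapsto L(0)(\mathbf b_X)$ has nonzero differential, $c$ has rank $P-1$, and $dc_1\ne0$. Define $f_X(x)$ for all $X$ near $X_0$ by the implicit function theorem.

At $X_0$, the kernel of the differential of $X\mapsto f_X(0)$ is the tangent space of $S$. On $S$ we have $f_X^{(i)}(0)=i!\,c_i$. So the differential of
$$X\mapsto\big(f_X(0),\dots,f_X^{(k)}(0)\big)$$
is injective at $X_0$, and its first two components have rank $2$. By continuity, (C1) and (C2) hold on a small convex neighbourhood of $(X_0,0)$. ∎

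*Proof of Proposition 4.1.* Take a point given by Lemma 4.3. Choose a small cube $X_1+q_0^{-1}[0,1]^P$, with $X_1$ rational, that contains $X_0$ in its interior. Identify this cube with $K$, and let $O$ be the neighbourhood given by Proposition 3.1.

Fix $\kappa$. For $R=2^i$, apply Proposition 3.1 with $\delta=R^{-n}$ and $\mathcal X=\mathcal X_R$. The measures of the exceptional sets are summable in $i$. By the Borel–Cantelli lemma and Lemma 4.2(2), for almost every $(x,y)\in O$ and all large $i$ there is a rational $X$ with
$$|y-f_X(x)|\le R^{-n},\qquad H(B_X)\le CR^{1+en\kappa}.$$
Given $Q$, take the largest $R=2^i$ with $CR^{1+en\kappa}\le Q$. Then $R^{-n}\ll Q^{-n/(1+en\kappa)}$.

Letting $\kappa$ tend to $0$ along a sequence proves the statement almost everywhere in $O$. Countably many such sets $O$ cover almost all of $\Omega$. ∎

*Proof of Theorem 1.4.* Take a chart from Lemma 2.2 whose domain is a box, and write $w=(y,z)$. Every surface $z=\mathrm{const}$ spans $U_M$, so it is separating. By Fubini's theorem, for almost every $(x,z)$ the conclusion of Proposition 4.1 holds for almost every $y$. Fix such a pair $(x,z)$.

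Consider the rational $B$ for which $L(x,\cdot,z)(\mathbf b)$ is not identically zero. The zeros of these functions form a countable set $\mathcal N$. If $y\notin\mathcal N$ and $y'$ is a zero associated with such a $B$, then
$$0<\psi_1(A(x,y,z),B)\ll|y-y'|,\tag{4.2}$$
because $\psi_1$ is Lipschitz in $A$. This proves the first assertion. Since $\psi_1>0$, infinitely many distinct $B$ occur, so $\mu\ge n$ almost everywhere.

Next restrict $y$ to a compact interval $J$. Each such $B$ has finitely many zeros $y'$ in $J$. Almost every point of $J$ lies in infinitely many of the intervals with centre $y'$ and radius $H(B)^{-n+\varepsilon}$. By Theorem 2.4 and (4.2), the set of $y$ with $\mu(A(x,y,z))\ge\beta$ has dimension at least $(n-\varepsilon)/\beta$. This holds for every $\varepsilon$ and almost every $(x,z)\in\mathbb R^{m-1}$ in the chart. The slicing inequality [Fe, 2.10.25] gives (1.1). ∎

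## 5. Two cases of equality

### 5.1 Transitive manifolds

**Lemma 5.1.** *Let $M$ be transitive, and let $\mathcal C$ be a compact cube in a chart $t\mapsto A_t$. Uniformly in $B\in\mathrm{Gr}_e$ and $\delta>0$,*
$$\big|\{t\in\mathcal C:0<\psi_1(A_t,B)\le\delta\}\big|\ll\delta.$$

*Proof.* After subdividing $\mathcal C$, choose an analytic family of $e\times n$ matrices $\pi_t$ with orthonormal rows and kernel $A_t$. Put
$$\sigma_B(t)=\psi_1(A_t,B)=\min_{u\in B,\ |u|=1}|\pi_tu|.$$
If $a\in A_t$ and $\tau$ is the tangent vector in the direction $v$, then $(\partial_v\pi_t)a=-\pi_t(\tau(a))$. By transitivity and compactness, there are $c,\delta_0>0$ such that $|\nabla_t\langle w,\pi_tu\rangle|\ge c$ for all unit vectors $w,u$ with $|\pi_tu|\le\delta_0$. We may assume $\delta\le\delta_0$.

The function $\sigma_B$ is Lipschitz, so it is differentiable almost everywhere. Let $t$ be a point of differentiability with $0<\sigma_B(t)\le\delta$, and let $u$ attain the minimum. The function $t'\mapsto|\pi_{t'}u|$ majorises $\sigma_B$, with equality at $t$. The two gradients therefore agree at $t$, and $|\nabla\sigma_B(t)|\ge c$.

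The function $(t,B)\mapsto\sigma_B(t)$ is definable in the o-minimal structure $\mathbb R_{\rm an}$ [DM]. So each segment parallel to an axis splits into a uniformly bounded number of intervals on which $\sigma_B$ is monotone. This gives $\int_{\{\sigma_B\le\delta\}}|\partial_i\sigma_B|\ll\delta$ for each $i$. Together with the gradient bound, it proves the lemma. ∎

*Proof of Theorem 1.5.* Transitivity implies $m\ge e\ge2$, so Theorem 1.4 applies.

By Lemma 5.1 and the Lipschitz property, $\{0<\sigma_B\le\delta\}$ is covered by $O(\delta^{1-m})$ balls of radius $\delta$. Here we use that the zero set of $\sigma_B$ is null unless $\sigma_B$ vanishes identically, in which case there is nothing to cover.

Take $\delta=H(B)^{-\beta'}$. By Schmidt's count [Sc2], the series $\sum_BH(B)^{-\beta'(s+1-m)}$ converges for $s>m-1+n/\beta'$. So $\{\mu>\beta'\}$ has dimension at most $m-1+n/\beta'$. Letting $\beta'$ increase to $\beta$ gives equality in (1.1). Taking $\beta'>n$ shows that $\mu\le n$ almost everywhere. ∎

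*Proof of Corollary 1.6.* Up to a null set, the Lagrangian subspaces are the graphs of symmetric matrices $\Theta$. This manifold is transitive, because a symmetric matrix can send a given nonzero vector to any vector.

We check that it is separating. The form attached to $\Theta$ takes the value $\pm\det(\Theta-X)$ at $B_X$. Take $\Theta=tN^{-1}$, with $N$ symmetric and invertible, and expand in $t$. The field generated by the ratios of elements of $U_M$ then contains $\operatorname{tr}(NX)$ and $\operatorname{tr}((NX)^2)$. By polynomial interpolation this holds for every symmetric $N$.

Write $X=X_++X_-$ for the symmetric and antisymmetric parts. The first traces give the entries of $X_+$. Moreover
$$\operatorname{tr}((NX)^2)=\operatorname{tr}((NX_+)^2)+\operatorname{tr}((NX_-)^2).$$
For $N=E_{ii}+E_{jj}$ with $i\ne j$, the last term is $-2(X_-)_{ij}^2$. So every entry of $X$ is algebraic over this field, and Theorem 1.5 applies. ∎

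### 5.2 In $\mathbb R^4$

We discard the parameters where an auxiliary lattice has a very short vector, and count solutions on the rest. This splitting follows Beresnevich and Yang [BY]. Here the count takes place on the Plücker quadric.

*Proof of Theorem 1.7.* By Theorem 1.4, only the upper bound remains. By Lemma 2.2 and Fubini's theorem, we may assume that $M$ is a curve $x\mapsto A(x)$. After dividing $L(x)$ by a nonvanishing coordinate, the functions $g_{\mathbf b}(x)=L(x)(\mathbf b)$ are as in Theorem 2.5. We work on a compact interval $J$ on which that theorem holds.

The quotient $|\mathbf a\wedge\mathbf b|/(|\mathbf a||\mathbf b|)$ is the product of the sines of the two angles between $A$ and $B$. So it is at most $\psi_1(A,B)$.

Fix $0<\varepsilon<1$. Let $E_Q$ be the set of $x\in J$ for which some primitive zero $\mathbf b\in\mathbb Z^6$ of the Plücker quadric satisfies
$$|\mathbf b|\le Q,\qquad|g_{\mathbf b}(x)|<Q^{-3-7\varepsilon}.\tag{5.1}$$
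If $\mu(A(x))>4+7\varepsilon$, then $x\in E_Q$ for infinitely many $Q=2^i$. By the Borel–Cantelli lemma, it suffices to bound $|E_Q|$ by a negative power of $Q$.

By Theorem 2.5, the solutions of (5.1) with $|g'_{\mathbf b}(x)|<Q^{-1}$ contribute a set of measure $\ll Q^{-7\alpha\varepsilon}$. The other solutions fall into $O(\log Q)$ classes
$$hQ\le|g'_{\mathbf b}(x)|<2hQ,\qquad Q^{-2}\le h\ll1.\tag{5.2}$$
Fix $h$, and define a norm on $\mathbb R^6$ by
$$N_x(\mathbf b)=\max\big(h^{-3/2}|g_{\mathbf b}(x)|,\ h^{-1/2}|g'_{\mathbf b}(x)|,\ h^{1/2}|\mathbf b|\big).$$
Let $Z$ be the set of $x\in J$ for which some nonzero integer vector has $N_x<Q^{-\varepsilon}$. Theorem 2.5, with $uvT^4=Q^{-6\varepsilon}$, gives $|Z|\ll Q^{-\alpha\varepsilon}$.

Cut $J$ into $O(1/h)$ intervals $I$ of length at most $ch$, where $c$ is a small constant. Suppose that $\mathbf b$ satisfies (5.1) and (5.2) at some point of $I$. We have $|g''_{\mathbf b}|\ll Q$ and $Q^{-3}\le h^2Q$. So throughout $I$,
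$$\tfrac12hQ\le|g'_{\mathbf b}|\le3hQ,\qquad|g_{\mathbf b}|\le2h^2Q,\qquad N_x(\mathbf b)\le3Qh^{1/2}.$$
In particular, this $\mathbf b$ contributes measure $\ll Q^{-4-7\varepsilon}/h$ in $I$.

Suppose that $I\not\subset Z$, and choose $x\in I\setminus Z$. Take a basis of $\mathbb Z^6$ that is reduced for $N_x$. All its vectors have norm at least $Q^{-\varepsilon}$, so the coordinates of every such $\mathbf b$ in this basis are $O(Q^{1+\varepsilon}h^{1/2})$. The Plücker quadric is still a nondegenerate integral form in the new basis. By Theorem 2.6, there are $\ll Q^{4+6\varepsilon}h^2$ such vectors $\mathbf b$.

The intervals not contained in $Z$ therefore contribute in total
$$\ll h^{-1}\cdot Q^{4+6\varepsilon}h^2\cdot Q^{-4-7\varepsilon}h^{-1}=Q^{-\varepsilon}.$$
Summing over $h$ gives $|E_Q|\ll(Q^{-\varepsilon}+Q^{-\alpha\varepsilon})\log Q$. ∎

## 6. General comments

The proof of Theorem 1.4 uses little arithmetic. It needs only the number and spacing of the rational subspaces, and the fact that a rational homothety changes heights by a controlled factor. Tangencies between the curves are handled by Theorem 2.3.

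This also shows where the method stops. On a curve $M$, each rational subspace cuts out isolated points, and spacing in the Grassmannian does not prevent those points from clustering. Joseph's curve shows that clustering can lower the exponent. New arithmetic information seems necessary, both for the remaining cases of Conjecture 1.8 and for Problem 1.1.
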